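\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\ze}{\zeta}
\newcommand{\hp}{\hat\varphi}
\newcommand{\hs}{\hat\psi}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gP}{\mathscr{P}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\gS}{\mathscr{S}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
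\newtheorem*{thmF}{Theorem 1$'$}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Sharp estimates for the convolution of resurgent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Along a segment of length~$L$, the convolution product of $n$ functions of
modulus at most~$1$ is bounded by $L^{n-1}/(n-1)!$. We prove that, for resurgent
functions, this bound persists along every path of length~$L$ that keeps away
from the singular points, up to a factor which tends to~$1$ as $n\to\infty$.
We determine the order of the logarithm of this factor in the worst case, and how
close to the singular points the $n$ functions must be controlled.
The estimates cover endlessly continuable functions. We use them to bound the
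growth produced by nonlinear operations, and to show that continuability without
a cut is preserved by substitution in a convergent series.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\'Ecalle's resurgence theory \cite{Eca81} studies a divergent series through the
analytic continuation of its formal Borel transform,
\[
\cB\colon\ \tp(z)=\sum_{n\ge0}a_nz^{-n-1}\ \longmapsto\
\hp(\ze)=\sum_{n\ge0}a_n\frac{\ze^n}{n!}.
\]
Roughly speaking, $\tp$ is resurgent if $\hp$ converges near~$0$ and can be
continued indefinitely, meeting only isolated singularities. The product of two
series corresponds to the convolution
\[
\hp*\hs(\ze)=\int_0^\ze\hp(\xi)\,\hs(\ze-\xi)\,\dd\xi .
\]
A nonlinear operation therefore produces an infinite sum of convolution products
with more and more factors, and these have to be bounded far from the origin.
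If the factors are holomorphic along the segment $[0,\ze]$, there is the
elementary inequality
\begin{equation}\label{principal}
|\hp_1*\cdots*\hp_n(\ze)|\le\frac{|\ze|^{n-1}}{(n-1)!}\,
\max_{[0,\ze]}|\hp_1|\cdots\max_{[0,\ze]}|\hp_n| .
\end{equation}
Along a path which winds among the singularities, the domain of integration must
be deformed, and it may become very large.

Stability under convolution is treated in \cite{Eca81}, \cite{CNP}, \cite{Ou},
\cite{Sau13}, \cite{DO}. The first complete proof of a bound for an arbitrary
number of factors is due to Sauzin \cite[Theorem~1]{Sau15}. He assumes that the
singular points lie in a closed discrete set~$\Om$ which is stable under addition,
and considers the set $\cK_{\de,L}$ of the points reached by paths of length at
most~$L$ that stay at distance at least~$\de$ from them. With $\rho$ the distance
from~$0$ to $\Om\setminus\{0\}$, his inequality is
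\begin{equation}\label{sauzin}
\max_{\cK_{\de,L}}|\hp_1*\cdots*\hp_n|\le\frac2\de\cdot\frac{C^n}{n!}
\prod_{j=1}^n\max_{\cK_{\de',L+\de/2}}|\hp_j|,
\qquad C=\rho\,\ee^{3+6L/\de},\quad\de'=\frac\rho2\,\ee^{-2-4L/\de}.
\end{equation}
Kamimoto and Sauzin \cite{KS15}, \cite{KS20} extended it to endlessly continuable
functions, and Kamimoto \cite{Kam} to iterated convolutions indexed by trees. In
these works too, $C$ and $1/\de'$ are exponentially large in $L/\de$. Recently
Nikolaev \cite{Nik} gave an intrinsic construction of the Riemann surface of a
product of two factors, and proved stability under convolution for surfaces whose
metric boundary is discrete.

The aim of this article is to find the true form of~\eqref{sauzin}. We show that
$C$ can be replaced by~$L$, and that $\de'$ can be any number less than
$\de\rho/(L+\de)$. More precisely, \eqref{principal} holds on all sheets, with $L$
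in place of~$|\ze|$, up to a factor which tends to~$1$ as $n\to\infty$. For
$\de'=\de\rho/(3L)$, this factor never exceeds $(2L/\rho)^{O(L/\de)}$. Examples
show that the base~$L$ is optimal, that the threshold for~$\de'$ is asymptotically
optimal, and that the last bound is optimal up to the constant in the exponent.

The method also reaches \'Ecalle's functions ``continuable without a cut''. As is
pointed out in \cite{KS15}, \cite{KS20}, this class is more general than those
treated there, and its stability under nonlinear operations was stated in
\cite[Vol.~3]{Eca81} without a detailed proof. We give a proof for substitution in
a convergent series. Like \cite{Sau15} and \cite{KS20}, we only consider germs
which are holomorphic at the origin. The article is organized as follows.
\begin{enumerate}[--]
\item Section~\ref{secmain} states the main estimate (Theorem~\ref{thmmain}), its
optimality (Theorem~\ref{thmopt}), and its extension to filtered sets
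(Theorem~1$'$).
\item Section~\ref{secappl} contains the applications to growth
(Theorem~\ref{thmgrowth}) and to continuability without a cut
(Theorem~\ref{thmcut}).
\item Theorems~\ref{thmmain} and~1$'$ are proved in
Sections~\ref{secint}--\ref{secest}, and Theorem~\ref{thmopt} in
Section~\ref{secopt}.
\item An appendix proves a characterization of continuability without a cut.
\end{enumerate}

We keep two ideas from earlier work: the motion of~$\ze$ is shared among the
factors, as in \cite{CNP}, \cite{Sau13}, \cite{Sau15}, and length is treated as an
extra coordinate, as in \cite{KS20}. Instead of transporting an $n$-simplex by a
flow, we split off one factor at a time along a broken line. The contour of
integration is built side after side, and whenever it runs into a cluster of
singular points we lay it on the convex hull of the cluster. This makes the number
of its pieces easy to count. The Shapley--Folkman lemma ensures that the errors due
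to the convex hulls do not accumulate with the number of factors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharp bounds for convolution products}\label{secmain}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{$\Om$-continuable germs}

We follow the notation of \cite{Sau15}. Let $\Om\ne\{0\}$ be a closed discrete
subset of~$\C$ which contains~$0$ and is stable under addition, and let
$\rho=\rho(\Om)=\min\{|\om| : \om\in\Om\setminus\{0\}\}$. The Riemann surface
$\gS_\Om$ consists of the homotopy classes of paths which start at~$0$ and then
avoid~$\Om$, together with the class~$0_\Om$ of the constant path. The space
$\hat\gR_\Om$ of \emph{$\Om$-continuable germs} is the space of holomorphic
functions on~$\gS_\Om$. The \emph{principal sheet} is formed by the classes of line
segments.

\begin{nota}
For $\ze\in\gS_\Om$, let $R_\Om(\ze)$ be the distance from the projection of~$\ze$
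to $\Om\setminus\{0\}$ if $\ze$ is in the principal sheet, and to~$\Om$ otherwise.
We denote by $\cK_{\de,L}$ the compact set of the endpoints of the paths
of~$\gS_\Om$ issued from~$0_\Om$, of length at most~$L$, along which $R_\Om\ge\de$.
\end{nota}

These sets grow as $\de$ decreases and $L$ increases, so we shall assume
$\de\le\rho/2$ and $L\ge\rho$.

\begin{thm}\label{thmmain}
Let $0<\de\le\rho/2$, $L\ge\rho$, $n\ge2$, and
\begin{equation}\label{constants}
m=\min\Big(n,\frac{L+\de}{\rho}\Big),\qquad 0<\de'<\frac\de m,\qquad
M=(14\,m)^{13L/(\de-m\de')}.
\end{equation}
Then, for all $\hp_1,\ldots,\hp_n\in\hat\gR_\Om$,
\begin{equation}\label{mainineq}
\max_{\cK_{\de,L}}|\hp_1*\cdots*\hp_n|\le\Lambda\,\frac{L^{n-1}}{(n-1)!}\,
\max_{\cK_{\de',L}}|\hp_1|\cdots\max_{\cK_{\de',L}}|\hp_n|
\end{equation}
with $\Lambda=1+M\,\ee^{-(n-1)\rho/(3L)}$.
\end{thm}

Since $m\le3L/(2\rho)$, a choice which is valid for all~$n$ is
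\begin{equation}\label{simple}
\de'=\frac{\de\rho}{3L},\qquad\text{for which}\quad M\le(21L/\rho)^{26L/\de}.
\end{equation}
We have not optimized the numerical constants. The next theorem shows that little
else can be gained.

\begin{thm}\label{thmopt}
Let $0<\de<\rho/2$, $L\ge\rho$, $0<\de'<\rho$, $n\ge2$, and let
$\Lambda^*\in[0,\infty]$ be the least constant~$\Lambda$ for which
\eqref{mainineq} holds.
\begin{enumerate}[(i)]
\item If $\Om=\rho\N$, then $\Lambda^*\ge1$.
\item If $\Om=\rho\N$, $p=\min\big(n,\lfloor(L-\de)/\rho\rfloor\big)\ge1$ and
$\de'>\de/p$, then $\Lambda^*=\infty$. This remains true if $\cK_{\de',L}$ is
replaced by $\cK_{\de',L'}$ with any~$L'$.
\item If $\de\le\rho/40$ and $(4\ee)^8\le n\le L/(3\rho)$, there is a set~$\Om$
with $\rho(\Om)=\rho$ for which $\Lambda^*\ge n^{L/(32\de)}$, however small $\de'$
may be.
\end{enumerate}
\end{thm}

Thus the threshold for~$\de'$ is exactly $\de/n$ when $n\le(L-\de)/\rho$. For an
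estimate valid for all~$n$, it lies between $\de\rho/(L+\de)$ and
$\de/\lfloor(L-\de)/\rho\rfloor$. In the range of~(iii), with $\de'=\de/(2n)$, the
worst value of $\log\Lambda^*$ is of the order of $(L/\de)\log n$.

\subsection{Filtered sets}

Theorem~\ref{thmmain} is a special case of a statement in which discreteness plays
no role. Let $E=\R\times\C$, with any norm such that
$\max(|\la|,|\ze|)\le\|(\la,\ze)\|\le|\la|+|\ze|$. Unless otherwise stated, paths
in~$\C$ are Lipschitz and start at~$0$. We write $|\ga|$ for the length of~$\ga$,
and $\hp[\ga]$ for the value at the end of~$\ga$ of the analytic continuation of a
germ~$\hp$ along~$\ga$. The \emph{graph} of~$\ga$ is the path
$t\mapsto\big(|\ga_{|[0,t]}|,\ga(t)\big)$ of~$E$. For $S\subset E$, we denote by
$S^{*n}$ the set of all sums of $k$ points of~$S$ with $1\le k\le n$.

\begin{Def}
A \emph{filtered set} is a subset $\Sig$ of $[\rho,\infty)\times\C$, with
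$\rho>0$, such that $(\la,\om)\in\Sig$ implies $(\la',\om)\in\Sig$ for all
$\la'\ge\la$. A path is \emph{$\de$-clear of~$\Sig$} if its graph is at distance at
least~$\de$ from~$\Sig$. A germ $\hp\in\C\{\ze\}$ is \emph{$\Sig$-continuable} if
it can be continued along every path which is $\de$-clear of~$\Sig$ for some
$\de>0$. We then set
\[
\|\hp\|_{\Sig,\de,L}=\sup\big\{|\hp[\ga]| : \ga\text{ is $\de$-clear of }\Sig,\
|\ga|\le L\big\}.
\]
\end{Def}

A discrete filtered set $(\Om_\la)_{\la\ge0}$ in the sense of \cite{KS20}
corresponds to $\Sig=\{(\la,\om) : \om\in\Om_\la\}$ and to the Euclidean norm. The
sets $\Sig^{*n}$ and the seminorms are then those of \cite{KS20}, and every
endlessly continuable germ is $\Sig$-continuable for such a~$\Sig$.

\begin{thmF}
Let $\Sig\subset[\rho,\infty)\times\C$ be a filtered set, and let
$\de,L,n,\de',\Lambda$ be as in Theorem~\ref{thmmain}. If $\hp_1,\ldots,\hp_n$ are
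$\Sig$-continuable, then $\hp_1*\cdots*\hp_n$ is $\Sig^{*n}$-continuable and
\[
\|\hp_1*\cdots*\hp_n\|_{\Sig^{*n},\de,L}\le\Lambda\,\frac{L^{n-1}}{(n-1)!}\,
\sup_{\substack{L_1,\ldots,L_n\ge0\\ L_1+\cdots+L_n=L}}\
\prod_{j=1}^n\|\hp_j\|_{\Sig,\de',L_j}.
\]
\end{thmF}

Theorem~\ref{thmmain} follows from Theorem~1$'$ and the next lemma.

\begin{lem}\label{lemdict}
Let $\Sig=[\rho,\infty)\times\Om$ and $\|(\la,\ze)\|=\max(|\la|,|\ze|)$. Then
$\Sig^{*n}=\Sig$, every $\hp\in\hat\gR_\Om$ is $\Sig$-continuable, and
$\|\hp\|_{\Sig,\de,L}=\max_{\cK_{\de,L}}|\hp|$ for $0<\de\le\rho/2$ and $L\ge0$.
\end{lem}

\begin{proof}
The equality $\Sig^{*n}=\Sig$ holds because $\Om$ is stable under addition. A path
is $\de$-clear of~$\Sig$ if and only if it stays at distance at least~$\de$
from~$\Om$ once its length exceeds $\rho-\de$. Until then it lies in the disc
$|\ze|\le\rho-\de$. Hence it lifts to~$\gS_\Om$, with $R_\Om\ge\de$ along the lift.

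Conversely, take a path of~$\gS_\Om$ issued from~$0_\Om$ along which
$R_\Om\ge\de$. Consider the last time at which it lies in the disc $|\ze|\le\de$ of
the principal sheet, and replace the part before that time by a segment. This keeps
the endpoint and does not increase the length. The segment has length at most
$\de\le\rho-\de$, and the rest of the path is at distance at least~$\de$
from~$\Om$. So the new path is $\de$-clear of~$\Sig$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to substitution in a convergent series}\label{secappl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $H=\sum c_kw_1^{k_1}\cdots w_s^{k_s}$ is a convergent series
without constant term, and $\hp_j=\cB\tp_j\in\C\{\ze\}$ for $j=1,\ldots,s$. We set
\begin{equation}\label{subst}
\hat\Phi=\cB\big(H(\tp_1,\ldots,\tp_s)\big)
=\sum_{k\ne0}c_k\,\hp_1^{*k_1}*\cdots*\hp_s^{*k_s}.
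\end{equation}
There is $B>0$ such that $\sum_{k_1+\cdots+k_s=n}|c_k|\le B^n$ for all $n\ge1$.
By~\eqref{principal}, the series~\eqref{subst} converges in any disc centred at~$0$
in which all the $\hp_j$ are holomorphic.

\subsection{Growth along arbitrary paths}

For fixed~$\de$, inequality~\eqref{sauzin} gives at best a doubly exponential bound
in~$L$ for~$\hat\Phi$ on $\cK_{\de,L}$. We obtain $\ee^{O(L\log L)}$.

\begin{thm}\label{thmgrowth}
Suppose that $\hp_1,\ldots,\hp_s\in\hat\gR_\Om$ and that, for some $b>0$, one has
$|\hp_j|\le(L/\de)^{bL/\rho}$ on $\cK_{\de,L}$ for all $\de\le\rho/2$ and
$L\ge\rho$. Then there is $C>0$ such that
\[
\max_{\cK_{\de,L}}|\hat\Phi|\le(2L/\rho)^{CL/\de}
\qquad\text{for all $\de\le\rho/2$ and $L\ge\rho$.}
\]
\end{thm}

\begin{proof}
Take $\de'$ as in~\eqref{simple}, and let $a\ge1$ bound all the $|\hp_j|$ on the
disc $|\ze|\le\rho/2$. Separating the cases $\la\le\rho/2$ and $\la>\rho/2$, we get
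$|\hp_j|\le a\,(L/\de')^{2b\la/\rho}$ on $\cK_{\de',\la}$ for all $\la\le L$. By
Theorem~1$'$ and Lemma~\ref{lemdict}, the series~\eqref{subst} converges normally
on $\cK_{\de,L}$, where its sum is at most
\[
\big(1+(21L/\rho)^{26L/\de}\big)\,(L/\de')^{2bL/\rho}\,aB\,\ee^{aBL}.
\]
We conclude with $L/\de'=3(L/\rho)^2(\rho/\de)$ and $\log(\rho/\de)\le\rho/\de$.
\end{proof}

\begin{rem}
Faster than exponential growth along paths which often cross a singular ray was
pointed out by \'Ecalle and Menous \cite{EM}. It is already present for $\Om=\N$,
$\hp=1/(1-\ze)$ and $H=w/(1-w)$. Indeed, the alien derivative $\Delta_1\tp$ is a
constant~$c$ of modulus~$2\pi$, so the chain rule of alien calculus \cite{MS} gives
$\Delta_1^N(1-\tp)^{-1}=N!\,c^N(1-\tp)^{-N-1}$. As $\hp>0$ on $[0,1)$, this shows
that a signed sum of $2^N$ branches of~$\hat\Phi$ at $N+\frac12$ has modulus at
least $(2\pi)^NN!$. Hence $|\hat\Phi|$ exceeds $N!$ somewhere on $\cK_{1/2,2N+1}$,
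and the order $L\log L$ in Theorem~\ref{thmgrowth} cannot be lowered.
\end{rem}

\subsection{Functions continuable without a cut}

We use \'Ecalle's notion \cite[Vol.~3]{Eca81} in the following form. Let $\gS$ be
the Riemann surface of a germ $\hp\in\C\{\ze\}$, that is, the set of all the germs
obtained from it by analytic continuation, and let $\pi\colon\gS\to\C$ be the
projection.

\begin{Def}\label{defcut}
The germ $\hp$ is \emph{continuable without a cut} if, for every $z\in\gS$ and
every segment~$I$ issued from $\pi(z)$, there is a finite subset of
$I\setminus\{\pi(z)\}$ with the following property. Every path which follows~$I$,
goes round each point of this subset that it meets, on the left or on the right,
along a sufficiently small half-circle, and stops at some other point of~$I$, lifts
to~$\gS$ from~$z$.
\end{Def}

No uniformity with respect to~$z$ or~$I$ is required.

\begin{thm}\label{thmcut}
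If $\hp_1,\ldots,\hp_s$ are continuable without a cut, then so is~$\hat\Phi$. In
particular, the germs continuable without a cut form an algebra for convolution.
\end{thm}

Call \emph{$\eta$-stretch} a broken line whose sides~$e$, viewed as complex
numbers, satisfy
\[
|\operatorname{Im}(e/u)|\le\operatorname{Re}(e/u),\qquad
\sum_e|\operatorname{Im}(e/u)|\le\eta
\]
for some $u$ of modulus~$1$. Let $\gP(N,L,\eta)$ be the set of the broken lines
issued from~$0$, of length at most~$L$, which are made of at most $N$ consecutive
$\eta$-stretches. This set is stable under shortening and subdivision of the sides.
The following lemma is proved in the appendix.

\begin{lem}\label{lemcut}
Let $\hp$ have radius of convergence greater than $\rho>0$. Then $\hp$ is
continuable without a cut if and only if, for all $N$ and~$L$, there are $\eta>0$
and a finite set $F\subset\C$ such that $\hp$ can be continued along every
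$\ga\in\gP(N,L,\eta)$ whose graph avoids $[\rho,\infty)\times F$.
\end{lem}

The proof of Theorem~\ref{thmcut} uses our estimate in the form given in
Section~\ref{secest}, which only involves the broken lines obtained from a given
one by shortening its sides.

\begin{proof}[Proof of Theorem~\ref{thmcut}]
Let $\rho>0$ be less than the radii of convergence of the~$\hp_j$, and fix $N$
and~$L$. Lemma~\ref{lemcut}, applied with $N+1$ and $L+1$, gives $\eta$ and~$F$
which suit all the~$\hp_j$. Let $\Sig=[\rho,\infty)\times F$, and let $F'$ be the
finite set of the sums of at most $(L+2)/\rho$ elements of~$F$. By
Lemma~\ref{lemcut} again, it suffices to continue~$\hat\Phi$ along any
$\ga\in\gP(N,L,\eta)$ whose graph avoids $[\rho,\infty)\times F'$.

Such a $\ga$ is $3\de$-clear of all the sets $\Sig^{*n}$, for some
$\de<\min(1,\rho/2)$. Consider the broken lines~$\be$ made of an initial part
of~$\ga$ followed by a segment of length at most~$\de$. They belong to
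$\gP(N+1,L+1,\eta)$ and are $\de$-clear of all the~$\Sig^{*n}$. Choose
$0<\de'\le\rho/2$ and $h>0$ with $2(L+1)\de'/\rho+6h<\de$, and let $A$ be the
closed $\de'$-neighbourhood of~$\Sig$. By Lemma~\ref{lemSF}, the graph of
each~$\be$ avoids $(A^\sharp)^{*n}$ for all~$n$. Each~$\be$ can be subdivided into
a bounded number of sides of length at most~$h$. The admissible sublines of all
the~$\be$ form a compact family of elements of $\gP(N+1,L+1,\eta)$ which are
$\de'$-clear of~$\Sig$. So the $\hp_j$ can be continued along them, with a common
bound.

By Proposition~\ref{propest}, each product of $n$ factors in~\eqref{subst} can be
continued along each~$\be$ and is bounded there by $C^n/(n-1)!$, with $C$
independent of $n$ and~$\be$. Thus the series~\eqref{subst}, continued termwise
along~$\ga$, converges uniformly in the disc of radius~$\de$ about each point
of~$\ga$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
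\section{The convolution integral along a broken line}\label{secint}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to the proof of Theorem~1$'$.

\begin{nota}
Let $\ga$ be the broken line issued from~$0$ with successive sides
$e_1,\ldots,e_N\in\C$. For $\theta\in[0,1]^N$, the \emph{subline} $\ga_\theta$ is
the broken line issued from~$0$ with sides $\theta_1e_1,\ldots,\theta_Ne_N$. With
$v_j=(|e_j|,e_j)\in E$, its graph has sides $\theta_jv_j$ and ends at
\[
X(\theta)=\sum_j\theta_jv_j=\big(|\ga_\theta|,\xi(\theta)\big),
\qquad\text{where}\quad\xi(\theta)=\sum_j\theta_je_j .
\]
We write $\bo=(0,\ldots,0)$ and $\bu=(1,\ldots,1)$.
\end{nota}

A point~$\theta$ is a way of sharing each side of~$\ga$ between two factors, which
follow $\ga_\theta$ and $\ga_{\bu-\theta}$ respectively. The next lemma is a
variant of the classical argument with \'Ecalle's symmetrically contractible paths
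\cite{Eca81}, \cite{Sau13}.

\begin{lem}\label{lemint}
Let $c$ be a Lipschitz path of $[0,1]^N$ from $\bo$ to~$\bu$. Suppose that, for
every $\theta$ on~$c$, the germ $\hp$ can be continued along $\ga_\theta$ and the
germ $\hs$ along $\ga_{\bu-\theta}$. Then $\hp*\hs$ can be continued along~$\ga$,
and
\[
(\hp*\hs)[\ga]=\int_c\hp[\ga_\theta]\,\hs[\ga_{\bu-\theta}]\,\dd\xi(\theta).
\]
\end{lem}

\begin{proof}
Parametrize the $j$th side of each subline affinely by $[j-1,j]$, so that
$\ga_\theta(t)+\ga_{\bu-\theta}(t)=\ga(t)$. Put $\Gamma(s,t)=\ga_{c(s)}(t)$ for
$s\in[0,1]$. Let $\hp_{s,t}$ and $\hs_{s,t}$ be the germs at $\Gamma(s,t)$ and
$\ga(t)-\Gamma(s,t)$ provided by the hypothesis. By the monodromy theorem they
depend continuously on $(s,t)$, so their radii of convergence have a lower bound
$R>0$. We have $\Gamma(0,t)=0$, $\Gamma(1,t)=\ga(t)$, $\hp_{0,t}=\hp$ and
$\hs_{1,t}=\hs$. The function
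\[
G_t(\ze)=\int_0^1\hp_{s,t}\big(\Gamma(s,t)\big)\,
\hs_{s,t}\big(\ze-\Gamma(s,t)\big)\,\partial_s\Gamma(s,t)\,\dd s
+\int_{\ga(t)}^\ze\hp_{1,t}(\xi)\,\hs(\ze-\xi)\,\dd\xi
\]
is holomorphic for $|\ze-\ga(t)|<R$, and $G_0=\hp*\hs$. For $t'$ close to~$t$ and
$\ze$ close to~$\ga(t)$, the numbers $G_t(\ze)$ and $G_{t'}(\ze)$ are integrals of
the same branch of $\hp(\xi)\hs(\ze-\xi)\,\dd\xi$ along two uniformly close paths
from $0$ to~$\ze$. They are equal by Cauchy's theorem. So $(G_t)$ is the
continuation of $\hp*\hs$ along~$\ga$, and $G_N(\ga(N))$ is the stated integral.
\end{proof}

The simplest contour is the \emph{standard path}, which raises $\theta_N$ from $0$
to~$1$, then $\theta_{N-1}$, and so on down to~$\theta_1$. Along it,
$\ga_{\bu-\theta}$ runs through the initial parts of~$\ga$, and $|\dd\xi|=|\dd s|$
with $s=|\ga_{\bu-\theta}|$. This contour would give the bound $L^{n-1}/(n-1)!$
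exactly, but the corresponding lines $\ga_\theta$ may run into singular points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of an adapted contour}\label{seccontour}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{nota}\label{notaA}
We fix $h>0$, $r>2h$ and a closed set $A\subset[r,\infty)\times\C$. We denote by
$A^\sharp$ the union of the segments of~$E$ of length at most~$4h$ whose two ends
are in~$A$; thus $A\subset A^\sharp\subset[r,\infty)\times\C$. A broken line is
\emph{admissible} if its graph lies in the closure of $E\setminus A$. For
$\theta\in[0,1]^N$, let $k(\theta)$ be the number of indices~$j$ with $\theta_j=1$.
\end{nota}

\begin{prop}\label{propcontour}
Let $\ga$ be a broken line with $N\ge1$ nonzero sides, each of length at most~$h$,
whose graph avoids~$A$. There is a Lipschitz path~$c$ of $[0,1]^N$ from $\bo$
to~$\bu$ with the following properties.
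\begin{enumerate}[(a)]
\item For every $\theta$ on~$c$, the line $\ga_\theta$ is admissible.
\item For every $\theta$ on~$c$ and every $j$ with $\theta_j<1$, the $j$th side of
the graph of~$\ga_\theta$, which may be reduced to a point, meets
$A^\sharp\cup\{0\}$.
\item The part of~$c$ where $|\ga_\theta|<r$ lies on the standard path and, apart
from finitely many points, covers it at most once.
\item For $0<x\le1$, one has
$\displaystyle\int_cx^{k(\theta)}\,|\dd\xi(\theta)|\le3Nh\,(1+2x)^N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A_0=A\cup\{0\}$. By induction on~$i$, we construct a path~$c_i$ of $[0,1]^i$
for the first $i$ sides of~$\ga$. It is a finite concatenation of pieces of three
kinds:
\begin{enumerate}[--]
\item \emph{new edges}: segments parallel to a coordinate axis, one end of which is
mapped into~$A_0$ by~$X$;
\item \emph{old edges}: segments parallel to a coordinate axis;
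\item \emph{resting arcs}: rectifiable arcs mapped into~$A^\sharp$ by~$X$, whose
ends are mapped into~$A$.
\end{enumerate}
The path $c_1=[0,1]$ is a single new edge, and it satisfies (a)--(c).

\medskip\noindent\textbf{The inductive step.}
Let $v=v_{i+1}$. If $\theta$ is an end of a piece of~$c_i$, let $y(\theta)$ be the
least $y\in[0,1]$ such that $X(\theta)+yv\in A_0$, or $1$ if there is none. We have
$y(\bo)=0$, and $y(\bu)=1$ because the graph of~$\ga$ avoids~$A$. We shall replace
each piece of~$c_i$, going from $\theta$ to~$\theta'$, by a path from
$(\theta,y(\theta))$ to $(\theta',y(\theta'))$. These paths then join up into a
path $c_{i+1}$ from $\bo$ to~$\bu$.

To a resting arc we simply append the coordinate~$0$. It remains a resting arc, and
$y$ vanishes at its ends as required.

Consider now an edge, parametrized affinely as $\theta(s)$, $s\in[0,1]$. Identify a
point $(s,y)$ of the square $[0,1]^2$ with $(\theta(s),y)\in[0,1]^{i+1}$. The
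map~$X$ is affine on this square, and its image has diameter at most~$4h$. Let
\[
Z=\big\{(s,y)\in[0,1]^2 : X(\theta(s))+yv\in A_0\big\}.
\]
If $Z$ is empty, we replace the edge by the top side of the square, which we
declare old. Otherwise, let $[s_1,s_2]$ be the projection of the convex hull of the
compact set~$Z$ on the $s$-axis, and let $g\colon[s_1,s_2]\to[0,1]$ be the
continuous convex function whose graph is the lower boundary of this hull. Each
point of that graph lies on a segment with ends in~$Z$. The two ends of the graph
are the lowest points of~$Z$ above $s_1$ and~$s_2$. We replace the edge by the
following path:
\begin{enumerate}[1.]
\item if $s_1>0$, go along the top side from $(0,1)$ to $(s_1,1)$, then down to
$(s_1,g(s_1))$;
\item follow the graph of~$g$;
\item if $s_2<1$, go up from $(s_2,g(s_2))$ to $(s_2,1)$, then along the top side
to $(1,1)$.
\end{enumerate}
In all cases it has the required ends. We discard the pieces which are reduced to a
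point. The horizontal segments are declared old and the vertical ones new; the
latter do have an end in~$Z$.

If $X$ vanishes at a point of the square, this point is~$\bo$. The first component
of~$X$ is then at most $2h<r$ on the square, so $Z=\{\bo\}$ and the graph of~$g$ is
a point. In all other cases $X(Z)\subset A$, and the graph of~$g$ is a resting arc.

\medskip\noindent\textbf{(a) and (b).}
By induction, only the last side has to be examined. On a resting arc inherited
from~$c_i$, it is reduced to the previous endpoint, which lies in~$A^\sharp$. For a
point $(s,y)$ of a square, it is the image under~$X$ of $\{s\}\times[0,y]$. There is
nothing to check if $Z$ is empty. Otherwise, this vertical segment lies in
$[0,s_1]\times[0,1]$ with $s_1>0$, or in $[s_2,1]\times[0,1]$ with $s_2<1$, or on or
under the graph of~$g$. Every point of these regions either is a limit of points
outside~$Z$ or lies on the bottom side, to which the induction hypothesis applies.
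This proves~(a). If $y<1$, the vertical segment contains $(s,g(s))$, which
proves~(b).

\medskip\noindent\textbf{(c).}
We have $|\ga_\theta|\ge r$ on the resting arcs and on the vertical edges whose
lower end is mapped into~$A$. By induction, the path passes through~$\bo$ only at
its start, so the only other vertical edge is $\{\bo\}\times[0,1]$. The horizontal
edges cover $c_i\times\{1\}$ at most once. Since the standard path of $[0,1]^{i+1}$
is $\{\bo\}\times[0,1]$ followed by the standard path of $[0,1]^i$ at height~$1$,
property~(c) passes from $c_i$ to~$c_{i+1}$.

\medskip\noindent\textbf{(d).}
Attach to each piece an integer~$\kappa$ as follows. For $c_1$ it is~$0$. An old
edge receives the integer of the edge it comes from, plus~$1$. Any other piece
receives the integer of the piece it comes from. Then $k(\theta)\ge\kappa$ on each
piece. Put
\[
w_i=\sum_{\text{new edges of }c_i}x^\kappa\;+\;2\sum_{\text{old edges of }c_i}x^\kappa .
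\]
An old edge produces at most two new edges and two old ones. For a new edge,
$Z$ contains a bottom corner of the square, so $s_1=0$ or $s_2=1$: it produces at
most one new edge and one old edge. In both cases the contribution to~$w_i$ is
multiplied by at most $1+2x$. Hence $w_i\le(1+2x)^{i-1}$.

The integral of $|\dd\xi|$ on an edge is at most~$h$. Each edge produces at most
one resting arc, on which this integral is at most~$3h$, because the total
variation of~$g$ is at most~$2$. For $c=c_N$, the integral in~(d) is therefore at
most $hw_N+3h(w_1+\cdots+w_{N-1})\le3Nh(1+2x)^N$.
\end{proof}

Property~(b) is what allows the construction to be iterated.

\begin{lem}\label{lemrest}
Let $n\ge1$. If the graph of~$\ga$ avoids $(A^\sharp)^{*(n+1)}$ then, for every
$\theta$ on~$c$, the graph of $\ga_{\bu-\theta}$ avoids $(A^\sharp)^{*n}$.
\end{lem}

\begin{proof}
A nonzero point of this graph has the form $b=\sum_{i<j}(1-\theta_i)v_i+y'v_j$,
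with $\theta_j<1$ and $0\le y'\le1-\theta_j$. By~(b), there is $y\in[0,\theta_j]$
such that $a=\sum_{i<j}\theta_iv_i+yv_j$ lies in $A^\sharp\cup\{0\}$. The point
$a+b=\sum_{i<j}v_i+(y+y')v_j$ is on the graph of~$\ga$, hence
$b\notin(A^\sharp)^{*n}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates}\label{secest}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{propest}
With Notation~\ref{notaA}, let $n,N\ge1$, $L=Nh\ge r$ and $\mu=\min(n,L/r)$. Let
$\ga$ be a broken line with at most $N$ sides, each of length at most~$h$, whose
graph avoids $(A^\sharp)^{*n}$. Suppose that $\hp_1,\ldots,\hp_n$ can be continued
along every admissible subline of~$\ga$, and let $B_j(\la)$ be the maximum of
$|\hp_j[\al]|$ over the admissible sublines~$\al$ of length at most~$\la$. Then
$\hp_1*\cdots*\hp_n$ can be continued along~$\ga$, and
\[
\big|(\hp_1*\cdots*\hp_n)[\ga]\big|\le
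\Big(1+(14\mu)^{3N/2}\,\ee^{-(n-1)r/(2L)}\Big)\frac{L^{n-1}}{(n-1)!}\,P_n(L),
\]
where
$P_j(\la)=\sup\{B_1(L_1)\cdots B_j(L_j) : L_i\ge0,\ L_1+\cdots+L_j=\la\}$.
\end{prop}

\begin{proof}
Let $\hs_j=\hp_1*\cdots*\hp_j$, $Q=3L\,\ee^{2N/\mu}$ and, for $j\ge0$,
\[
U_j(\la)=\frac{\la^j}{j!},\qquad
W_j(\la)=\sum_{1\le k\le\min(j,\la/r)}\binom jk\,Q^k\,\frac{(\la-kr)^{j-k}}{(j-k)!}.
\]
These are nondecreasing functions of $\la\ge0$, which we extend by~$0$ to $\la<0$.
Pascal's rule gives, for $j\ge1$,
\begin{equation}\label{pascal}
W_j(\la)=\int_0^\la W_{j-1}(s)\,\dd s+Q\,(U_{j-1}+W_{j-1})(\la-r).
\end{equation}
We claim the following for $1\le j\le n$. If $\be$ is a subline of~$\ga$, of
length~$\la$ and with $\nu$ nonzero sides, whose graph avoids $(A^\sharp)^{*j}$,
then $\hs_j$ can be continued along~$\be$ and
\begin{equation}\label{claim}
|\hs_j[\be]|\le P_j(\la)\,\big(U_{j-1}(\la)+\mu^\nu\,W_{j-1}(\la)\big).
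\end{equation}

For $j=1$ the line $\be$ is admissible, and \eqref{claim} holds by definition
of~$B_1$. Assume the claim for some $j<n$, and let the graph of~$\be$ avoid
$(A^\sharp)^{*(j+1)}$. The case $\nu=0$ is trivial. Otherwise, delete the zero
sides of~$\be$ and let $c$ be the contour given by Proposition~\ref{propcontour}.
By~(a), Lemma~\ref{lemrest} and the induction hypothesis, Lemma~\ref{lemint}
applies:
\[
\hs_{j+1}[\be]=\int_c\hp_{j+1}[\be_\theta]\,\hs_j[\be_{\bu-\theta}]\,\dd\xi(\theta).
\]
The line $\be_{\bu-\theta}$ has length $s=\la-|\be_\theta|$ and $\nu-k(\theta)$
nonzero sides. Since $B_{j+1}(\la-s)P_j(s)\le P_{j+1}(\la)$, the modulus of the
integrand is at most $P_{j+1}(\la)$ times
\begin{equation}\label{integrand}
U_{j-1}(s)+\mu^{\nu-k(\theta)}\,W_{j-1}(s).
\end{equation}
By~(c), the integral of~\eqref{integrand} on the part of~$c$ where
$|\be_\theta|<r$ is at most
\[
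\int_0^\la\big(U_{j-1}(s)+\mu^\nu W_{j-1}(s)\big)\,\dd s .
\]
On the rest of~$c$, \eqref{integrand} is at most
$\mu^{\nu-k(\theta)}(U_{j-1}+W_{j-1})(\la-r)$, because $\mu\ge1$. By~(d) with
$x=1/\mu$, its integral there is at most $\mu^\nu Q\,(U_{j-1}+W_{j-1})(\la-r)$. In
view of~\eqref{pascal}, this proves the claim for $j+1$.

It remains to bound $\mu^NW_d(L)/U_d(L)$, where $d=n-1$. Put $q=\ee^{-dr/(2L)}$.
The indices~$k$ occurring in $W_d(L)$ satisfy $k\le\mu\le L/r$. Hence
\[
Q^k\le(3L)^k\ee^{2N},\qquad
(1-kr/L)^{d-k}\le\ee^{-dkr/L}\,\ee^{k^2r/L}\le(\ee\,q^2)^k .
\]
Moreover $d^2q\le\min\big(d^2,16L^2/(\ee r)^2\big)\le16\mu^2/\ee^2$. Therefore
\[
\frac{W_d(L)}{U_d(L)}\le\ee^{2N}\sum_{1\le k\le\mu}\frac{(3\ee\,d^2q^2)^k}{k!}
\le q\,\ee^{2N}\sum_{1\le k\le\mu}\frac{(18\mu^2)^k}{k!}
\le q\,\ee^{2N}(18\ee\mu)^\mu .
\]
Finally $18\ee<49$ and $\mu\le L/r<N/2$, so that
$\mu^NW_d(L)/U_d(L)\le q\,(7\ee^2\mu^{3/2})^N\le q\,(14\mu)^{3N/2}$.
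\end{proof}

The next lemma shows that replacing $A$ by~$A^\sharp$ costs $6h$ only once,
whatever the number of factors. It is an instance of the Shapley--Folkman lemma
\cite{Starr}.

\begin{lem}\label{lemSF}
Let $\Sig\subset[\rho,\infty)\times\C$, $0<\de'<\rho$, $r=\rho-\de'$ and
$A=\{a\in E : \dist(a,\Sig)\le\de'\}$. A sum of $k$ points of~$A^\sharp$ has first
component at least~$kr$, and its distance to~$\Sig^{*k}$ is at most $k\de'+6h$.
\end{lem}

\begin{proof}
The first assertion is clear. Write the sum as
$\sum_{i=1}^k\big((1-t_i)a_i+t_ia_i'\big)$, with $a_i,a_i'\in A$ and
$\|a_i-a_i'\|\le4h$. The points $t\in[0,1]^k$ which give the same sum form a
nonempty polytope, cut out of the cube by three affine equations. At a vertex of
this polytope, at most three of the~$t_i$ differ from $0$ and~$1$. Rounding them to
the nearest integer moves the sum by at most $3\cdot2h$, and yields a sum of $k$
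points of~$A$.
\end{proof}

\begin{proof}[Proof of Theorem~1$'$]
Let $\hs=\hp_1*\cdots*\hp_n$. When $A$ is as in Lemma~\ref{lemSF}, the admissible
lines are $\de'$-clear of~$\Sig$, so the $\hp_j$ can be continued along them.

\medskip\noindent\textbf{Continuation.}
First, $\hs$ can be continued along any broken line whose graph is at a positive
distance from~$\Sig^{*n}$. Indeed, it suffices to take $\de'$ and~$h$ so small that
$nm_0+6h$, with $m_0=\de'$, is less than this distance and $2h<\rho-\de'$, to
subdivide the sides, and to apply Lemma~\ref{lemSF} and Proposition~\ref{propest}
with $N$ large.

Now let $\ga$ be any path which is $\de$-clear of~$\Sig^{*n}$, with any $\de>0$.
Cut it into arcs of length at most $h<\de/2$, and let $\be$ be the broken line
formed by their chords. Each vertex is reached along~$\be$ with a length no greater
than along~$\ga$. Since $\Sig^{*n}$ is a filtered set, the vertices of the graph
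of~$\be$ are at distance at least~$\de$ from it. So $\be$ is $(\de-h)$-clear
of~$\Sig^{*n}$. Likewise, if we stop~$\be$ at a vertex and add any segment of
length at most~$h$, we get a $(\de-2h)$-clear line. The germ of~$\hs$ at each
vertex thus extends to the closed disc of radius~$h$, which contains the next arc
and the next chord. By induction on the vertices, $\hs$ can be continued
along~$\ga$ and $\hs[\ga]=\hs[\be]$. In particular $\hs$ is
$\Sig^{*n}$-continuable.

\medskip\noindent\textbf{The bound.}
Let $\de,L,m,\de'$ be as in~\eqref{constants}, let $A$ and~$r$ be as in
Lemma~\ref{lemSF}, and put
\[
\eps=\de-m\de',\qquad N=\lceil8L/\eps\rceil,\qquad h=L/N\le\eps/8 .
\]
If $m=n$, then $\de'<\rho/4$. If $m=(L+\de)/\rho$, then $r>\rho L/(L+\de)=L/m$. In
both cases $r\ge2\rho/3>2h$ and $\mu=\min(n,L/r)\le m$.

Let $\ga$ be $\de$-clear of~$\Sig^{*n}$, with $|\ga|\le L$. Cut it into $N$ arcs of
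equal length and define $\be$ as above. A point of $(A^\sharp)^{*n}$ whose first
component is at most~$L$ is a sum of at most~$\mu$ points of~$A^\sharp$. By
Lemma~\ref{lemSF}, its distance to~$\Sig^{*n}$ is at most $m\de'+6h\le\de-2h$.
Hence the graph of~$\be$ avoids $(A^\sharp)^{*n}$, and Proposition~\ref{propest}
bounds $\hs[\ga]=\hs[\be]$, with $B_j(\la)\le\|\hp_j\|_{\Sig,\de',\la}$. Since
$L/\eps\ge2$, we have $3N/2\le13L/\eps$, so $(14\mu)^{3N/2}\le M$. Finally
$r/(2L)\ge\rho/(3L)$, and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality}\label{secopt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thmopt}(i)]
Take all the $\hp_j$ equal to~$1$. Their product is $\ze^{n-1}/(n-1)!$, and
$\cK_{\de,L}$ contains the point $-L$ of the principal sheet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmopt}(ii)]
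Choose $\eta<\de'$ with $\de<p\eta<\rho-\de$, and let $a=\rho-\eta$. The functions
\[
f_K(\ze)=\sum_{j=0}^K(j+1)\,\eta^j\,(\rho-\ze)^{-j-2}
\]
belong to $\hat\gR_\Om$ and converge to $f(\ze)=(a-\ze)^{-2}$ uniformly for
$|\ze-\rho|\ge\de'$. So they are uniformly bounded on every $\cK_{\de',L'}$. If
$\Lambda^*$ were finite, the functions $f_K^{*p}*1^{*(n-p)}$ would be uniformly
bounded on $\cK_{\de,L}$.

Consider the broken line with vertices $0$, $\I\de_1$, $pa+\I\de_1$, $pa$, where
$\de_1$ is slightly larger than~$\de$. Its length is less than $p\rho+\de\le L$,
and $R_\Om>\de$ along its lift. Hence $\cK_{\de,L}$ contains a connected open
neighbourhood of this lift. By Vitali's theorem, $f^{*p}*1^{*(n-p)}$ would extend
holomorphically to that neighbourhood, and so would its $(n-p)$th derivative
$f^{*p}$. The principal branch of $f^{*p}$ would then stay bounded as $\ze\to pa$
in the upper half-plane.

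Let $\ze=pa(1+\I\eps)$ with $0<\eps\le1$. In the integral defining $f^{*p}(\ze)$,
write the variables as $a(1+\I\eps)(1+\eps t_j)$, with $t_1+\cdots+t_p=0$ and
$t_j\ge-1/\eps$. This gives
\[
f^{*p}(\ze)=\frac{(1+\I\eps)^{p-1}}{(a\eps)^{p+1}}
\int\prod_{j=1}^p\big(\I+(1+\I\eps)t_j\big)^{-2}\,\dd t_1\cdots\dd t_{p-1}.
\]
We have $|\I+(1+\I\eps)t|^2\ge(1+t^2)/3$. By dominated convergence, the integral
tends as $\eps\to0$ to the value at~$0$ of the $p$-fold convolution on~$\R$ of
$(t+\I)^{-2}=-\int_0^\infty y\,\ee^{-y}\ee^{\I yt}\,\dd y$. This value is
$(-1)^p(2\pi)^{p-1}\int_0^\infty y^p\ee^{-py}\,\dd y\ne0$. So $f^{*p}$ is unbounded
near~$pa$, a contradiction.
\end{proof}

For the last part we use the simplest of \'Ecalle's alien derivations. Given
$u\in\C^*$, consider the functions~$f$ holomorphic near the open segment $(0,u)$
which, for some $\vartheta_0>0$, have continuations $f^\pm$ that are continuous on
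the sectors
$\{tu\,\ee^{\pm\I\vartheta} : 0\le t<2,\ 0\le\vartheta\le\vartheta_0\}$ and
holomorphic inside. Set
\[
D_uf(\xi)=f^+(u+\xi)-f^-(u+\xi),\qquad\xi\in(0,u).
\]
This class is stable under convolution along rays, and $(f*g)^\pm=f^\pm*g^\pm$. In
the identity $f^+*g^+-f^-*g^-=(f^+-f^-)*g^++f^-*(g^+-g^-)$, the differences
$f^+-f^-$ and $g^+-g^-$ vanish on $[0,u]$. Hence
\begin{equation}\label{leibniz}
D_u(f*g)=(D_uf)*g+f*(D_ug).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmopt}(iii)]
Inequality~\eqref{mainineq} is invariant under dilations, so we may assume
$\de=1/2$. Then $\rho\ge20$ and $k=\lfloor L/(3n)\rfloor\ge20$. Let
$\Om\subset\Z+\I\rho\Z$ be generated under addition by $0$ and the points
$\I\rho+j$, $0\le j\le k$. Then $\rho(\Om)=\rho$, and
\[
\hp(\ze)=\prod_{j=0}^k(\I\rho+j-\ze)^{1/2}
\]
belongs to $\hat\gR_\Om$. On $\cK_{\de',L}$ we have
$|\hp|\le(L+\rho+k)^{(k+1)/2}$, and $L+\rho+k\le(3n+2)(k+1)\le4nk$. Thus
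\begin{equation}\label{upper}
\frac{L^{n-1}}{(n-1)!}\Big(\max_{\cK_{\de',L}}|\hp|\Big)^n\le(4nk)^{n+(k+1)n/2}.
\end{equation}

The function $g_0=D_{\I\rho}\hp$ is a branch of $2\prod_j(j-\xi)^{1/2}$, and
$D_{\I\rho}g_0=0$. By~\eqref{leibniz}, $D_{\I\rho}^n(\hp^{*n})=n!\,g_0^{*n}$. We
continue this identity from $\xi=\I/2$ to $\xi=1/2$ along a quarter of a circle.
For $0\le l\le k$, the function $g_l=D_1^{\,l}g_0$ is a branch of
$2^{l+1}\prod_j(j-l-\xi)^{1/2}$, and $D_1g_k=0$. By~\eqref{leibniz} again,
\begin{equation}\label{variation}
D_1^{nk}D_{\I\rho}^n(\hp^{*n})=n!\,\frac{(nk)!}{(k!)^n}\,g_k^{*n}.
\end{equation}
On $(0,1)$, the function $g_k$ has constant argument and
$|g_k(\xi)|\ge2^{k+1}\sqrt{k!}\;\xi$. Hence
$|g_k^{*n}(1/2)|\ge2^{(k+1)n}(k!)^{n/2}\,4^{-n}/(2n)!$.

At $\xi=1/2$, the left-hand side of~\eqref{variation} is a signed sum of
$2^{(k+1)n}$ values of~$\hp^{*n}$. They are taken at the ends of paths which go up
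to $\I n\rho+\I/2$, turn by a quarter of a circle to $\I n\rho+1/2$, and then go
right to $\I n\rho+nk+1/2$, passing round the points of~$\Om$ on half-circles of
radius~$1/2$. Along these paths $R_\Om\ge1/2$, and their length is
\[
n\rho+\tfrac12+n\big(\tfrac\pi2-1\big)+\tfrac\pi4+nk\,\tfrac\pi2\le L,
\]
because $n\rho\le L/3$, $nk\le L/3$ and $n\le L/60$. Consequently
\[
\max_{\cK_{1/2,L}}|\hp^{*n}|\ge\frac{n!\,(nk)!}{(k!)^{n/2}\,4^n\,(2n)!}
\ge\Big(\frac{n\sqrt k}{\ee}\Big)^{nk}(8n)^{-n}.
\]
We divide by~\eqref{upper}. For $k\ge20$ we have $64k^{3/2}\le2^k$ and
$n^{5/2}\le n^{k/8}$, so
\[
\Lambda^*\ge\Big(\frac{\sqrt n}{2\ee}\Big)^{nk}\big(64\,n^{5/2}k^{3/2}\big)^{-n}
\ge\Big(\frac{n^{3/8}}{4\ee}\Big)^{nk}\ge n^{nk/4}.
\]
Since $nk\ge L/4$ and $\de=1/2$, this is at least $n^{L/(32\de)}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix: a characterization of continuability without a cut}
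%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Lemma~\ref{lemcut}. We use freely the fact that, if a path lifts to~$\gS$,
then so do the uniformly close paths, and their lifts depend continuously on them.

\subsection*{The condition is sufficient}

Let $z$ and~$I$ be as in Definition~\ref{defcut}. Choose a broken line~$\ga_0$ with
$N-1\ge2$ sides whose lift ends at~$z$, and $L>|\ga_0|+2|I|$. Let $\eta$ and~$F$ be
given by the condition. By moving the endpoint of~$\ga_0$ slightly along~$I$, and
its intermediate vertices slightly in the plane, we may assume that $\ga_0$
avoids~$F$ after leaving the origin.

Follow $\ga_0$ and then the rest of~$I$, passing round each point of~$F$ along the
two legs of a right isosceles triangle whose hypotenuse lies on~$I$ and is centred
at that point. For all small enough triangles, on either side, this path belongs to
$\gP(N,L,\eta)$ and avoids~$F$, so it lifts to~$\gS$. As the size of a triangle
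varies, its legs sweep out a punctured half-neighbourhood of the point. So the
small half-circles lift too, and lead to the same germs.

\subsection*{Sectors}

From now on $\hp$ is continuable without a cut. A \emph{sector at} $\om\in\C$ is a
continuous map $\sigma\colon(0,\eps)\times J\to\gS$, where $J$ is a compact
interval or a point, such that
$\pi\circ\sigma(t,\vartheta)=\om+t\,\ee^{\I\vartheta}$. Apply
Definition~\ref{defcut} to a segment which starts from a point of a bounding ray
of~$\sigma$ and passes through~$\om$. The small half-circles about~$\om$ show that
$J$ can be enlarged by a half-turn on that side, at the cost of decreasing~$\eps$.
So a sector can be widened by any finite angle.

A stretch with direction~$u$ is a graph over the line~$\R u$. If it avoids~$\om$,
it misses one of the two half-lines issued from~$\om$ perpendicularly to~$u$, so
the argument of $\ze-\om$ varies by at most one turn along it.

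Given a sector~$\sigma$ at~$\om$, let $\sigma'$ be obtained by widening it by one
turn on each side. Consider a stretch contained in a small enough disc about~$\om$,
and lift it from a point of~$\sigma$. The lift exists and stays in~$\sigma'$ as
long as the stretch does not meet~$\om$. If the stretch meets~$\om$ and the lift
extends to that point, then near~$\om$ the sector~$\sigma'$ is given by a local
inverse of~$\pi$, by uniqueness of lifts. Hence one of two cases occurs:
\begin{enumerate}[(1)]
\item near~$\om$, the sector $\sigma'$ lies in a disc of~$\gS$ centred above~$\om$,
and all such stretches lift into this disc;
\item such a stretch lifts only until it meets~$\om$, if it does, and its lift
stays in~$\sigma'$.
\end{enumerate}

\subsection*{The condition is necessary}

Suppose that it fails for some $N$ and~$L$. We construct inductively lines
$\ga_k\in\gP(N,L,1/k)$, with pairwise distinct endpoints, each of which lifts
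to~$\gS$ up to but not including its endpoint. For this, take $\eta=1/k$, let $F$
be the set of the previous endpoints, and stop at its first obstruction a line for
which the condition fails. The length at that point exceeds~$\rho$, so the new
endpoint is not in~$F$.

We may assume that each $\ga_k$ has exactly $N$ stretches, the first ones being
possibly trivial. After extraction of a subsequence, the directions of the $i$th
stretches converge, and these stretches converge uniformly to a segment~$I_i$,
possibly a point. A given $\om\in\C$ is the endpoint of at most one~$\ga_k$. So,
for large~$k$, the line $\ga_k$ lifts through~$\om$ whenever it meets it; in
case~(2), the stretch under consideration must therefore avoid~$\om$.

Call a sequence $(z_k)$ of~$\gS$ \emph{tame} if it converges, or if $\pi(z_k)$
tends to some~$\om$ and the $z_k$ lie in a fixed sector at~$\om$. We claim that, if
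the lifts of the $i$th stretches start from a tame sequence, then along a
subsequence these stretches lift entirely and their lifts end at a tame sequence.
By induction on~$i$, some $\ga_k$ then lifts entirely, which is the desired
contradiction.

If $I_i$ is a point, the claim follows from (1) and~(2). Otherwise, consider the
points of the lifts at a small fixed distance from the start. By (1) and~(2), they
lie in a compact part of a disc or of a sector. After extraction they converge to a
point $z\in\gS$ above~$I_i$. Apply Definition~\ref{defcut} to~$z$ and the rest
of~$I_i$, and let $\om_1,\ldots,\om_l$ be the resulting points, in order.

Before~$\om_1$, the segment lifts from~$z$, and the lifts of the stretches converge
to its lift. Near~$\om_1$, the lift of the segment is a sector of zero opening.
Once widened, this sector contains the lifts of the stretches at a fixed place just
before~$\om_1$, for all large~$k$. By (1) and~(2), these lifts go on inside a fixed
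disc or sector. If $\om_1$ is the end of~$I_i$, the claim is proved. If not, they
go on until just after~$\om_1$. In case~(2) we extract a subsequence for which the
stretches all pass on the same side of~$\om_1$; in case~(1) the side is immaterial.
The lifts then converge to the point of~$\gS$ obtained by going round~$\om_1$ on
that side. We repeat the argument at $\om_2,\ldots,\om_l$. If the end of~$I_i$ is
not~$\om_l$, the ends of the lifts converge in~$\gS$. This proves the claim and the
lemma. \qed

\end{document}
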